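\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Dispersion for coupled discrete Schr\"odinger equations]{A short proof of dispersion for two coupled discrete Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ignat and Stan proved that two discrete Schr\"odinger equations, joined by a Kirchhoff condition, disperse at the rate $|t|^{-1/3}$. We give a short proof that uses only Cauchy's theorem and the classical Van der Corput lemma. When the square root of the energy is taken as variable, all the phases obey one linear differential inequality, and no degenerate point has to be studied. The proof also gives the optimal dependence on the coefficients.
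\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger group on the real line is unitary on $L^2(\rr)$ and maps $L^1(\rr)$ to $L^\infty(\rr)$ with norm of order $|t|^{-1/2}$. On the lattice, with
$$(\Delta_d u)(j)=u(j+1)-2u(j)+u(j-1),$$
the decay is slower. Stefanov and Kevrekidis \cite{SK} showed that
\begin{equation}\label{free}
\|e^{it\Delta_d}\varphi\|_{l^\infty(\zz)}\leq C(1+|t|)^{-1/3}\|\varphi\|_{l^1(\zz)}.
\end{equation}
This rate persists, on the continuous spectral subspace, under suitably decaying perturbations of the potential \cite{PS,EKT} or of all the coefficients \cite{EHT}. It also holds for periodic operators \cite{DFY}. In each of these settings the operator has the same dispersion relation at both ends of the lattice.

For the continuous equation, Banica \cite{Ba} proved dispersion when the leading coefficient is a positive step function with finitely many jumps. Ignat and Stan \cite{IS} studied a discrete model with one jump. Given $b_1,b_2>0$, it reads
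\begin{equation}\label{model}
\left\{
\begin{array}{ll}
iu_t(t,j)+b_1^{-2}(\Delta_d u)(t,j)=0,& j\leq -1,\\[4pt]
iv_t(t,j)+b_2^{-2}(\Delta_d v)(t,j)=0,& j\geq 1,\\[4pt]
u(t,0)=v(t,0),&\\[4pt]
b_1^{-2}\big(u(t,-1)-u(t,0)\big)=b_2^{-2}\big(v(t,0)-v(t,1)\big),&\\[4pt]
(u,v)(0)=\varphi,&
\end{array}
\right.
\end{equation}
where $\varphi$ is defined on $\zz^*=\zz\setminus\{0\}$. We prove their main result, \cite[Theorem 1.1]{IS}, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $b=\max\{b_1,b_2\}$. Each $\varphi\in l^2(\zz^*)$ determines exactly one solution $(u,v)\in C(\rr,l^2(\zz^*))$ of \eqref{model}. If $\varphi\in l^1(\zz^*)$, then
\begin{equation}\label{decay}
\|(u,v)(t)\|_{l^\infty(\zz^*)}\leq C\,(1+b^{-2}|t|)^{-1/3}\|\varphi\|_{l^1(\zz^*)},\quad t\in\rr,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The estimate stated in \cite{IS} follows because $(1+b^{-2}|t|)^{-1/3}\leq \max\{1,b^{2/3}\}(1+|t|)^{-1/3}$. As in that paper, the theorem of Keel and Tao \cite{KT} then yields Strichartz estimates.

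The difficulty comes from waves that cross the interface, since their phase involves two dispersion relations. In \cite{IS} a limiting absorption principle leads to the phases
$$2\cos\theta+2z\arcsin\big(a\sin\tfrac\theta2\big)+y\theta,\qquad 0\leq\theta\leq\pi,$$
whose second and third derivatives can vanish together. These are estimated uniformly in $y,z\in\rr$ by means of a lemma of Kenig, Ponce and Vega \cite{KPV}, a new third order version of that lemma, computer algebra, and a multiscale decomposition that treats $a=1/\sqrt2$ separately. The survey \cite{Ig} describes the same route, and we know of no other proof.

We write the spectral parameter as $-4x^2$. The phase then becomes
$$\psi(x)-4tx^2,\qquad \psi(x)=m\arcsin(b_1x)+n\arcsin(b_2x),$$
and only $m,n\geq0$ occur. Each arcsine satisfies $0\leq\psi''\leq x\psi'''$ for $x>0$, so the sum does too, whatever the values of $m$ and $n$. Therefore, wherever $\psi''$ is large enough to cancel the term $8t$ in the second derivative of the phase, the third derivative is at least of order $|t|$. This observation replaces the whole analysis of degenerate points. The same variable removes the singularity of the integrand at zero energy, so Cauchy's theorem can replace the limiting absorption principle.

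Several ingredients are not new. The resolvent formula below is that of \cite{IS}, rederived by the usual rank-one perturbation argument. The reflection formula for the half-line and the treatment of evanescent waves as monotone amplitudes also appear in \cite{IS}. The square root of the energy is the customary variable for continuous problems. The closest relative of our inequality that we know is due to Damanik, Fillman and Young \cite{DFY}. They obtain dispersion for periodic operators from the positivity of the third derivative of the quasimomentum as a function of the energy; a quantitative version is in \cite{BDFY}. No result of these papers is used in the proof.

Section \ref{sec.models} writes \eqref{model} as a rank-one perturbation of two decoupled equations. Section \ref{sec.osc} contains the oscillatory integral estimate, and Section \ref{sec.proof} proves Theorem \ref{main}. Section \ref{sec.open} discusses related models and what remains open. Throughout, $C$ denotes absolute constants.

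\section{The coupled and the decoupled model}\label{sec.models}

Put $Z_1=\{j\leq-1\}$, $Z_2=\{j\geq1\}$, $c_s=b_s^{-2}$ and $c=c_1+c_2$. Let $D$ be the operator on $l^2(\zz^*)$ that acts on each $Z_s$ as $c_s\Delta_d$, with the value at $j=0$ set to zero. Let
$$w=c_1\delta_{-1}+c_2\delta_1 .$$
We regard sequences as column vectors, write ${}^T$ for the transpose (without conjugation), and write $M(j,k)$ for the matrix entries of an operator $M$.

For $U=(u,v)$, the two interface conditions in \eqref{model} say that $u(t,0)=v(t,0)=c^{-1}w^TU(t)$. Hence \eqref{model} is equivalent to
\begin{equation}\label{matrix}
iU_t+AU=0,\quad U(0)=\varphi,\qquad A=D+c^{-1}ww^T .
\end{equation}
Both $D$ and $A$ are self-adjoint, with norms at most $5\max\{c_1,c_2\}$. So the unique solution is $U(t)=e^{itA}\varphi$, and $|e^{itA}(j,k)|\leq1$ by unitarity. To prove Theorem \ref{main} it remains to show that
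\begin{equation}\label{goal}
|e^{itA}(j,k)|\leq C(b^{-2}|t|)^{-1/3}\quad\text{for } |t|\geq b^2,\ j,k\in\zz^* .
\end{equation}

The decoupled evolution is explicit. By the Fourier transform, $e^{it\Delta_d}$ is convolution with
$$K_t(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(n\xi+2t(\cos\xi-1))}\,d\xi .$$
This evolution preserves odd sequences, and these vanish at $0$. Thus
\begin{equation}\label{dirichlet}
e^{itD}(j,k)=K_{c_st}(j-k)-K_{c_st}(j+k),\quad j,k\in Z_s,
\end{equation}
while $e^{itD}(j,k)=0$ if $j$ and $k$ have opposite signs.

\section{Oscillatory integrals}\label{sec.osc}

For a bounded open interval $\Omega$ and a complex function $a\in C^1(\Omega)$, set
$$\|a\|_\Omega=\sup_\Omega|a|+\int_\Omega|a'| .$$
By the product rule, $\|a_1a_2\|_\Omega\leq\|a_1\|_\Omega\|a_2\|_\Omega$. The only estimate we quote is the following one \cite[Chapter VIII, \S1.2]{St}. It passes from compact to open intervals by exhaustion.

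\begin{lemma}[Van der Corput]\label{vdc}
Let $\nu\in\{2,3\}$, and let $\Phi\in C^\infty(\Omega)$ be real with $|\Phi^{(\nu)}|\geq\mu>0$ on $\Omega$. Then
$$\Big|\int_\Omega e^{i\Phi(x)}a(x)\,dx\Big|\leq C\mu^{-1/\nu}\|a\|_\Omega .$$
\end{lemma}

We recall how this gives the free estimate. Cut $(-\pi,\pi)$ at $\pm\pi/4$ and $\pm3\pi/4$. On each piece, the second or the third derivative of the phase of $K_t(n)$ has modulus at least $|t|$. Hence $|K_t(n)|\leq C|t|^{-1/3}$ for $|t|\geq1$. Since $c_s\geq b^{-2}$, formula \eqref{dirichlet} gives
\begin{equation}\label{decayD}
|e^{itD}(j,k)|\leq C(b^{-2}|t|)^{-1/3}\quad\text{for }|t|\geq b^2 .
\end{equation}

The next lemma handles the interface.

\begin{lemma}\label{key}
Let $\Omega\subset(0,2)$, and let $\psi\in C^\infty(\Omega)$ be real with
\begin{equation}\label{cone}
0\leq\psi''(x)\leq x\,\psi'''(x),\quad x\in\Omega .
\end{equation}
Then, for real $\tau$ with $|\tau|\geq1$,
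$$\Big|\int_\Omega e^{i(\psi(x)-\tau x^2)}a(x)\,dx\Big|\leq C|\tau|^{-1/3}\|a\|_\Omega .$$
\end{lemma}

\begin{proof}
Let $\Phi=\psi-\tau x^2$. By \eqref{cone}, $\psi''$ is nondecreasing, so the sets $\{\psi''\leq|\tau|\}$ and $\{\psi''>|\tau|\}$ are intervals, possibly empty. On the first, $|\Phi''|=|\psi''-2\tau|\geq|\tau|$. On the second, $\Phi'''=\psi'''\geq\psi''/x\geq|\tau|/2$. Apply Lemma \ref{vdc} on each of them.
\end{proof}

Condition \eqref{cone} holds for constants and is preserved by linear combinations with nonnegative coefficients. It also holds for $\psi(x)=\arcsin(\beta x)$ on $0<x<1/\beta$, because
\begin{equation}\label{arcsin}
\psi''=\frac{\beta^3x}{(1-\beta^2x^2)^{3/2}},\qquad
x\psi'''-\psi''=\frac{3\beta^5x^3}{(1-\beta^2x^2)^{5/2}} .
\end{equation}

\section{Proof of the main result}\label{sec.proof}

The substitution $(b_1,b_2,t)\mapsto(b_1/\beta,b_2/\beta,t/\beta^2)$ changes neither $tA$ nor $b^{-2}t$. We may therefore assume that
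$$\min\{b_1,b_2\}=1,\qquad\text{so that}\quad \|A\|,\|D\|\leq5 .$$

\subsection{The resolvent}
For $\Im z>0$ define the holomorphic function
$$q(z)=\sqrt{1-z^2}+iz,$$
using the principal square root. Then
$$q+q^{-1}=2\sqrt{1-z^2},\qquad q-q^{-1}=2iz .$$
The real part of the first expression is positive and that of the second is negative. Since $\Re(q\pm q^{-1})=(1\pm|q|^{-2})\Re q$, it follows that $\Re q>0$ and $|q|<1$. The function $q$ extends continuously to $\Im z\geq 0$, with $q(-x)=\overline{q(x)}$ for real $x$ and
\begin{equation}\label{boundary}
q(x)=\left\{
\begin{array}{ll}
e^{i\arcsin x},&0\leq x\leq1,\\[4pt]
i\big(x-\sqrt{x^2-1}\big),&x\geq1 .
\end{array}\right.
\end{equation}
As $x$ increases from $0$, the point $q(x)$ follows the unit circle from $1$ to $i$ and then descends the imaginary axis towards $0$. This path lies in the closed first quadrant, its length is less than $3$, and $|q|$ is nonincreasing along it.

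Set
$$q_s(z)=q(b_sz),\qquad g=\frac{q_1}{b_1}+\frac{q_2}{b_2},\qquad f_z(j)=q_s(z)^{2|j|}\quad(j\in Z_s).$$
For $\Im z>0$ we have $f_z\in l^2(\zz^*)$ and $\Re g(z)>0$. For $0\leq x\leq2$ both terms of $g(x)$ lie in the first quadrant, so $|g(x)|$ is at least the modulus of either. One of the terms is $q(x)$, and $|q(2)|=2-\sqrt3>1/4$. Consequently
\begin{equation}\label{g}
|g|\geq\frac14\ \text{ on }[-2,2],\qquad \int_0^2|g'|\leq\frac3{b_1}+\frac3{b_2}\leq6,
\end{equation}
where we used $g(-x)=\overline{g(x)}$.

\begin{lemma}\label{resolvent}
If $|z|=2$, $\Im z>0$ and $\lambda=-4z^2$, then
$$(\lambda-A)^{-1}-(\lambda-D)^{-1}=-\frac{f_zf_z^T}{2iz\,g(z)} .$$
\end{lemma}

\begin{proof}
Both inverses exist because $|\lambda|=16$. From $q_s-q_s^{-1}=2ib_sz$ we get
$$c_s(q_s^2-2+q_s^{-2})=\lambda,\qquad c_s(1-q_s^2)=-2iz\,q_s/b_s .$$
The first identity says that $c_s\Delta_df_z=\lambda f_z$ on $Z_s$ if $f_z$ is given the value $1$ at the origin. The operator $D$ uses the value $0$ there, so $(\lambda-D)f_z=w$. The second identity gives $c-w^Tf_z=-2izg$, and hence
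$$(\lambda-A)f_z=w-c^{-1}(w^Tf_z)\,w=-2izg\,c^{-1}w .$$
Insert these two relations, together with $D^T=D$, into the resolvent identity
\[
(\lambda-A)^{-1}-(\lambda-D)^{-1}=(\lambda-A)^{-1}\,c^{-1}ww^T\,(\lambda-D)^{-1}.\qedhere
\]
\end{proof}

\subsection{A formula for the kernel}

\begin{lemma}\label{kernel}
For all $t\in\rr$ and $j,k\in\zz^*$,
\begin{equation}\label{formula}
e^{itA}(j,k)=e^{itD}(j,k)+\frac2\pi\int_{-2}^2e^{-4itx^2}\,\frac{f_x(j)f_x(k)}{g(x)}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the upper half of the circle $|z|=2$, oriented from $2$ to $-2$. As $z$ runs over $\Gamma$, the point $\lambda=-4z^2$ goes once counterclockwise around the spectra of $A$ and $D$, and $d\lambda=-8z\,dz$. By Lemma \ref{resolvent},
\begin{align*}
(e^{itA}-e^{itD})(j,k)&=\frac1{2\pi i}\oint_{|\lambda|=16}e^{it\lambda}\big[(\lambda-A)^{-1}-(\lambda-D)^{-1}\big](j,k)\,d\lambda\\
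&=-\frac2\pi\int_\Gamma e^{-4itz^2}\,\frac{f_z(j)f_z(k)}{g(z)}\,dz .
\end{align*}
The function $g$ has no zero in the closed upper half-disc of radius $2$. So the last integrand is continuous on that half-disc and holomorphic inside it. Cauchy's theorem gives $\int_\Gamma=-\int_{-2}^2$.
\end{proof}

\subsection{The decay estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j,k\in\zz^*$. Then $f_x(j)f_x(k)=q_1(x)^mq_2(x)^n$ for some integers $m,n\geq0$. Put
$$I(\tau)=\int_0^2e^{-i\tau x^2}\,\frac{q_1(x)^mq_2(x)^n}{g(x)}\,dx .$$
Since $q(-x)=\overline{q(x)}$, the integral in \eqref{formula} equals $I(4t)+\overline{I(-4t)}$.

The points $1/b_1$ and $1/b_2$ cut $(0,2)$ into at most three open intervals. Let $\Omega$ be one of them. On $\Omega$ write
$$\frac{q_1^mq_2^n}{g}=e^{i\psi}a,\qquad \psi=m\arg q_1+n\arg q_2,\qquad a=\frac{|q_1|^m|q_2|^n}{g} .$$
By \eqref{boundary}, each $\arg q_s$ is either $\arcsin(b_sx)$ throughout $\Omega$ or $\pi/2$ throughout $\Omega$. Thus $\psi$ satisfies \eqref{cone}, by \eqref{arcsin}. The numerator of $a$ is monotone with values in $[0,1]$, so \eqref{g} gives
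$$\|a\|_\Omega\leq2\,\|1/g\|_\Omega\leq2\,(4+16\cdot6).$$
Lemma \ref{key} now shows that $|I(\tau)|\leq C|\tau|^{-1/3}$ for $|\tau|\geq1$, uniformly in $m,n,b_1,b_2$. Since $b\geq1$, this bound, \eqref{decayD} and \eqref{formula} prove \eqref{goal}.
\end{proof}

\begin{remark}
Neither the exponent nor the time scale $b^2$ in \eqref{decay} can be improved. Choose $s$ with $b_s=b$. For each fixed $p$ and $n$, the entries of $A^p$ and $(c_s\Delta_d)^p$ at $(k+n,k)$ agree when $k\in Z_s$ is far enough from the origin. Summing the exponential series, $e^{itA}(k+n,k)\to K_{t/b^2}(n)$ as $|k|\to\infty$ in $Z_s$. At $t=nb^2/2$ the limit has modulus $|J_n(n)|$, where $J_n$ is the Bessel function. This is asymptotic to a positive multiple of $n^{-1/3}$ \cite[\S8.2]{Wa}.
\end{remark}

\section{Related models and open problems}\label{sec.open}

The argument covers two other models with little change. We keep the normalization $\min_s b_s=1$.

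The first is the dynamic coupling of \cite[Theorem 2.2]{IS}, in which the origin is an ordinary site. Its generator on $l^2(\zz)=l^2(\zz^*)\oplus\mathbb C$ is
$$\widetilde A=\begin{pmatrix}D&w\\ w^T&-c\end{pmatrix}.$$
If $b_1=b_2$ this is the free operator, so suppose that $b_1\neq b_2$. Set $f_z(0)=1$. Block inversion gives
$$(\lambda-\widetilde A)^{-1}=\big[(\lambda-D)^{-1}\oplus0\big]-\frac{f_zf_z^T}{2iz\,\widetilde g(z)},\qquad
\widetilde g=g-2iz=\sum_{s=1,2}\frac{\sqrt{1-b_s^2z^2}}{b_s}.$$
We have $\Re\widetilde g>0$ for $\Im z>0$. On $[0,2]$ the two terms of $\widetilde g$ have bounded variation, lie in the closed fourth quadrant, and do not vanish together. So \eqref{g} holds for $\widetilde g$ with constants that depend on $b_1,b_2$. The rest of Section \ref{sec.proof} then gives decay at the rate $(1+|t|)^{-1/3}$.

The second consists of $N$ half-lines with coefficients $b_1,\dots,b_N$, joined at one vertex by the Kirchhoff condition. (Discrete models on trees are the subject of Gavrus's thesis \cite{Ga}, which we know only through \cite{Ig}.) Here \eqref{matrix} holds with $c=\sum_s c_s$ and with $w$ equal to $c_s$ at the first site of the $s$-th half-line. Take $g=\sum_s q_s/b_s$. The bound $6$ in \eqref{g} becomes $3N$, and $(0,2)$ is cut into at most $N+1$ intervals. Thus \eqref{decay} holds with $b=\max_sb_s$ and a constant that depends only on $N$.

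We have not treated interfaces at several different sites, a question raised in \cite{IS}. The function that replaces $g$ is then no longer a sum of terms in one quadrant, and eigenvalues and threshold resonances have to be considered. The broader problem from \cite{IS}, to decide which symmetric band matrices generate a dispersive group, is also beyond this method.

\end{document}
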